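\documentclass[oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\tr}{\operatorname{tr}}

\title{Demushkin groups of uncountable rank via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bar-On and Nikolov that there are Demushkin absolute Galois groups of every uncountable rank and every invariant $q$. The fields are obtained from $p$-adic fields by one application of the compactness theorem. The invariants are computed by a duality argument, which also shortens the proof that every nondegenerate alternate form of uncountable dimension is the cup product of a Demushkin group with prescribed invariants.
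\end{abstract}

\section*{Introduction}

Fix a prime $p$, and for a profinite group $G$ put $H^n(G)=H^n(G,\F_p)$. A pro-$p$ group $G$ is called \textit{Demushkin} when
\begin{enumerate}
\item $H^2(G)\cong\F_p$, and
\item for every $0\ne u\in H^1(G)$ there is $v\in H^1(G)$ with $u\cup v\ne0$.
\end{enumerate}
Its rank is $\dim H^1(G)$. Such a group has one defining relation, so its abelianization is the product of a group $\Z_p/q(G)\Z_p$ and copies of $\Z_p$, where $q(G)\in\{0,p,p^2,\dots\}$. A second invariant $s(G)$ measures the dualizing module: $s(G)=0$ means that this module is isomorphic to $\Q_p/\Z_p$ as a group. In that case $G$ acts on it through a character $\chi:G\to\Z_p^\times$.

The groups of finite rank were classified by Demushkin, Serre and Labute. Labute \cite{La} went on to study rank $\aleph_0$, and found examples among the Sylow subgroups of absolute Galois groups of $p$-adic fields. Min\'a\v{c} and Ware \cite{MW1,MW2} determined which groups of rank $\aleph_0$ are absolute Galois groups. Uncountable ranks were first treated by Bar-On and Nikolov \cite{BN}. The aim of this note is to simplify the proofs of their two main existence theorems, and above all that of the realization theorem, Theorem \ref{galois} below.

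The first section lists the classical facts that we use. In the second we prove a criterion which computes the invariants of a Demushkin group, and deduce \cite[Theorem 1 and Corollary 2]{BN}:

\begin{thm}\label{forms}
Let $q\in\{0,p,p^2,\dots\}$ with $q\ne2$, and let $(V,\varphi)$ be a nondegenerate alternate form over $\F_p$ of infinite dimension $\mu$. Then $\varphi$ is the cup product form of a Demushkin group $G$ of rank $\mu$ with $q(G)=q$ and $s(G)=0$.
\end{thm}

\begin{cor}\label{count}
For such $q$ and uncountable $\mu$, the Demushkin groups of rank $\mu$ with $q(G)=q$ and $s(G)=0$ include $2^\mu$ pairwise nonisomorphic ones.
\end{cor}

For odd $p$, alternate is the same as skew-symmetric. For $p=2$ the condition $q(G)\ne2$ forces the form to be alternate, because $u\cup u$ is the obstruction to lifting $u$ to $\Z/4$.

The third section proves the realization theorem \cite[Theorem 6]{BN}:

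\begin{thm}\label{galois}
Let $\mu$ be an infinite cardinal and $q\in\{0,p,p^2,\dots\}$. There is a field $F$ of characteristic $0$ whose absolute Galois group $G_F$ is a pro-$p$ Demushkin group of rank $\mu$ with $q(G_F)=q$ and $s(G_F)=0$.
\end{thm}

In \cite{BN}, following \cite{MW1}, the field is built from nested transfinite towers of transcendental extensions and generic splitting fields. The invariants are then found by writing the group as an inverse limit of finitely generated Demushkin groups and using their classification. We need none of these steps. Having a Demushkin absolute Galois group is a first order property of perfect fields. Any finitely many of the conditions we want to impose hold in an algebraic extension of $\Q_p$, so the compactness theorem supplies the field. The cases $q=2$ and $\mu=\aleph_0$ need no separate treatment. The same argument reduces the refinement for $p=2$ in \cite[Theorem 7]{BN} to the countable case (Corollary \ref{transfer}).

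Several ingredients are due to others. Proposition \ref{criterion} is a form of Labute's criterion by ``property $P$'' \cite[Section 5]{La}, and we prove it by adapting the d\'evissage of Tate and Serre for finite rank (see \cite{Se1} and \cite[III.7]{NSW}). Applying such a criterion to roots of unity goes back to \cite{La,MW1,MW2}. The relator in the proof of Theorem \ref{forms} is, up to conventions, that of \cite{BN}; what is simplified there is the verification. Lemma \ref{sylow} is Labute's example, whose short proof we include. Finally, coding algebras by structure constants is a standard device in the model theory of fields, and Demushkin groups were considered from a model theoretic viewpoint in Frohn's thesis \cite{Fr}. We claim no priority for the axiomatization itself.

\section*{Theoretical background}

Modules are discrete and $p$-primary, and homomorphisms and cochains are continuous. For an abelian $p$-primary group $A$ we write $A^*=\Hom(A,\Q_p/\Z_p)$. The kernel of multiplication by $n$ is denoted by $A[n]$.

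If $\cd(G)=2$, the \textit{dualizing module} of $G$ is the module $I$ admitting isomorphisms $\Hom_G(M,I)\cong H^2(G,M)^*$ which are natural in the finite module $M$. This property determines $I$ \cite[I.3.5]{Se2}. From the shape of the abelianization of a Demushkin group we see that, for $n\geq1$,
\begin{equation}\label{lift}
p^n\mid q(G)\iff H^1(G,\Z/p^n)\to H^1(G)\text{ is onto}.
\end{equation}
Here $G$ acts trivially on $\Z/p^n$, and every $p^n$ divides $0$.

Let $F$ be a field containing a primitive $p$-th root of unity $\rho$. Kummer theory gives $H^1(G_F)\cong F^\times/F^{\times p}$ and $H^2(G_F)\cong\Br(F)[p]$. Up to a fixed sign, the cup product of the classes of $a,b\in F^\times$ is the class of the cyclic algebra $(a,b)$, generated by $x,y$ with $x^p=a$, $y^p=b$, $xy=\rho yx$ \cite[XIV.2]{Se3}. An $F$-algebra is \textit{split} if it is isomorphic to a full matrix algebra over $F$.

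Apart from basic cohomology, the proof of Theorem \ref{galois} uses two textbook results.

\begin{fact}[{\cite[II.5]{Se2}}]\label{local}
Let $L$ be a finite extension of $\Q_p$ containing $\rho$. Then $\dim H^1(G_L)=[L:\Q_p]+2$, $\dim H^2(G_L)=1$, and the cup product on $H^1(G_L)$ is nondegenerate.
\end{fact}

\begin{fact}[{Compactness, \cite[Theorem 2.1.11]{Ma}}]\label{compact}
Let $\mu$ be an infinite cardinal and $\Sigma$ a set of first order sentences in a language of cardinality at most $\mu$. If every finite subset of $\Sigma$ has a model, then $\Sigma$ has a model of cardinality at most $\mu$.
\end{fact}

\section*{Invariants of Demushkin groups of arbitrary rank}

The following criterion is used in both theorems.

\begin{prop}\label{criterion}
Let $G$ be an infinite Demushkin group. Let $J$ be a $G$-module with underlying group $\Q_p/\Z_p$, and suppose that $H^1(G,J)$ is divisible. Then $\cd(G)=2$ and $J$ is the dualizing module, so $s(G)=0$. Moreover, $p^n\mid q(G)$ if and only if $|J^G|\geq p^n$.
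\end{prop}

\begin{proof}
By divisibility, the sequence $0\to\F_p\to J\xrightarrow{p}J\to0$ embeds $H^2(G)$ in $H^2(G,J)$. Choose a homomorphism $\tr:H^2(G,J)\to\Q_p/\Z_p$ which is nonzero on $H^2(G)$. The functor $M\mapsto M'=\Hom(M,J)$ on finite $G$-modules is exact, and $M''=M$. The cup product followed by $\tr$ gives natural maps
\[
\alpha_M:M^G\to H^2(G,M')^*,\qquad \beta_M:H^1(G,M)\to H^1(G,M')^*.
\]
An exact sequence $0\to L\to M\to N\to0$ yields the following diagram, in which $G$ is omitted from the cohomology groups. Its rows are exact and it commutes up to sign.
\[
\setlength{\arraycolsep}{1.5pt}
\begin{array}{ccccccccccc}
L^G&\to&M^G&\to&N^G&\xrightarrow{\delta}&H^1(L)&\to&H^1(M)&\to&H^1(N)\\[2pt]
\downarrow{\scriptstyle\alpha_L}&&\downarrow{\scriptstyle\alpha_M}&&\downarrow{\scriptstyle\alpha_N}&&
\downarrow{\scriptstyle\beta_L}&&\downarrow{\scriptstyle\beta_M}&&\downarrow{\scriptstyle\beta_N}\\[2pt]
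H^2(L')^*&\to&H^2(M')^*&\to&H^2(N')^*&\to&H^1(L')^*&\to&H^1(M')^*&\to&H^1(N')^*
\end{array}
\]
For the module $\F_p$, the two conditions defining a Demushkin group show that $\alpha$ is surjective and $\beta$ is injective. By the four lemma this pair of properties passes from $L$ and $N$ to $M$. Since $\F_p$ is the only simple module, it holds for all finite modules.

We show next that every $\alpha_N$ is injective. Suppose that $p^n$ kills $N$ and that the open normal subgroup $U_0$ acts trivially on $N$. As $G$ is infinite, it has an open normal subgroup $U\leq U_0$ with $p^n\mid[U_0:U]$. Then $\nu=\sum_{g\in G/U}g$ kills $N$. Write $N=M/L$ with $M$ a finite free $(\Z/p^n)[G/U]$-module. Since $M^G=\nu M$ maps to zero in $N$, the map $\delta$ is injective. Hence so is $\beta_L\delta$, which factors through $\alpha_N$.

Thus $\alpha_{M'}$ is a natural isomorphism
\begin{equation}\label{dual}
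\Hom_G(M,J)\cong H^2(G,M)^*.
\end{equation}
In particular $H^2(G,-)$ is right exact on finite modules, so $H^3(G,-)$ preserves injections between them. Apply this to $\F_p\hookrightarrow\operatorname{Map}(G/U,\F_p)$. By Shapiro's lemma, restriction $H^3(G)\to H^3(U)$ is injective for every open subgroup $U$. Each class vanishes on some such $U$, so $H^3(G)=0$ and $\cd(G)=2$. Now \eqref{dual} says that $J$ is the dualizing module.

Finally, by \eqref{lift}, $p^n\mid q(G)$ if and only if $H^2(G,\Z/p^{n-1})\to H^2(G,\Z/p^n)$ is injective. By \eqref{dual}, this means that multiplication by $p$ maps $J^G[p^n]$ onto $J^G[p^{n-1}]$. As $J^G$ is a nonzero subgroup of $\Q_p/\Z_p$, this happens exactly when $|J^G|\geq p^n$.
\end{proof}

The rest of this section is not needed for Theorem \ref{galois}.

\begin{proof}[Proof of Theorem \ref{forms}]
Pick $0\ne v_0\in V$. Then $v_0^\perp$ is a hyperplane containing $v_0$, so $V$ has a basis $(v_i)_{i<\mu}$ for which the numbers $a_{ij}=\varphi(v_i,v_j)\in\{0,\dots,p-1\}$ satisfy $a_{01}=1$ and $a_{0j}=0$ for $j\ne1$. Let $S$ be the free pro-$p$ group on a basis $(x_i)_{i<\mu}$ converging to $1$, and identify $V$ with $H^1(S)$ by $v_i(x_j)=\delta_{ij}$. With $[x,y]=xyx^{-1}y^{-1}$, put
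\[
r=x_1^{-q}\prod_{i<j}[x_i,x_j]^{a_{ij}}.
\]
The product is taken in any fixed order; in each finite quotient of $S$ almost all its factors are trivial. Let $R$ be the closed normal subgroup generated by $r$, and let $G=S/R$.

We compute the cup product in the usual way. Since $r\in\Phi(S)$, we have $H^1(G)=V$, and transgression identifies $H^2(G)$ with $H^1(R)^S$. Evaluation at $r$ embeds the latter in $\F_p$. For $u,v\in V$, consider the homomorphism from $S$ to the unitriangular group $U_3(\F_p)$ given by
\[
x_i\mapsto\begin{pmatrix}1&u(x_i)&0\\0&1&v(x_i)\\0&0&1\end{pmatrix}.
\]
Its corner entry $h$ satisfies $h(gg')=h(g)+h(g')+u(g)v(g')$, so $h|_R$ corresponds to $u\cup v$ up to a fixed sign. As $q\ne2$, the exponent of $U_3(\F_p)$ divides $q$. Hence
\[
h(r)=\sum_{i<j}a_{ij}\bigl(u(x_i)v(x_j)-u(x_j)v(x_i)\bigr)=\varphi(u,v).
\]
So $G$ is a Demushkin group of rank $\mu$ with form $\varphi$.

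Let $x_0$ act on $J=\Q_p/\Z_p$ as $1+q$, and let the other $x_i$ act trivially. This makes $J$ a $G$-module with $J^G=J[q]$. A crossed homomorphism $D:S\to J$ defines an affine action $z\mapsto gz+D(g)$ of $S$ on $J$. In this action the $x_i$ with $i\ge1$ are translations, so they commute, while $[x_0,x_1]$ acts as $x_1^q$. Thus $r$, and with it $R$, acts trivially, and $D$ factors through $G$. Since $S$ is free, it follows that $Z^1(G,J)=Z^1(S,J)\cong\bigoplus_{i<\mu}J$. Therefore $H^1(G,J)$ is divisible, and Proposition \ref{criterion} gives $s(G)=0$ and $q(G)=q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
As in \cite{BN}, we use Hall's theorem \cite{Ha} that for uncountable $\mu$ there are $2^\mu$ isometry classes of nondegenerate alternate forms of dimension $\mu$ over $\F_p$. A Demushkin group determines its form up to a nonzero scalar, so it accounts for at most $p-1$ of these classes.
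\end{proof}

\section*{Demushkin groups as absolute Galois groups}

For an absolute Galois group the invariants can be read off from the roots of unity.

\begin{lem}\label{roots}
Let $F$ be a field of characteristic different from $p$ such that $G_F$ is an infinite pro-$p$ Demushkin group. Then $s(G_F)=0$, $\chi$ is the cyclotomic character, and $p^n\mid q(G_F)$ if and only if $F$ contains a primitive $p^n$-th root of unity.
\end{lem}

\begin{proof}
Let $J$ be the module of all roots of unity of $p$-power order. By Kummer theory $H^1(G_F,J)\cong F^\times\otimes\Q_p/\Z_p$, which is divisible. Apply Proposition \ref{criterion}.
\end{proof}

To find the field we need axioms, and some models of them.

\begin{lem}\label{axioms}
In the language of rings with a constant $\rho$, there is a set $T$ of first order sentences whose models are exactly the perfect fields $F$ such that $\rho$ is a primitive $p$-th root of unity and $G_F$ is a pro-$p$ Demushkin group.
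\end{lem}

\begin{proof}
Let $T$ say the following, with one sentence for each degree in (2) and for each dimension in (4).
\begin{enumerate}
\item[(1)] $F$ is a field, $\rho^p=1\ne\rho$, and $F^\times\ne F^{\times p}$.
\item[(2)] Every monic polynomial of degree prime to $p$ has a root in $F$.
\item[(3)] For every $a\in F^\times\setminus F^{\times p}$ there is $b\in F^\times$ such that $(a,b)$ is not split.
\item[(4)] If $(a,b)$ is not split, and $B$ is a finite dimensional associative unital algebra with $B^{\otimes p}$ split, then $B\otimes(a,b^k)$ is split for some $0\leq k<p$.
\end{enumerate}
These statements are first order. Indeed, an algebra of a given dimension is a tuple of structure constants, and the structure constants of cyclic algebras and of tensor products are given by fixed polynomials. An algebra is split exactly when it has a basis of matrix units.

Assume (1), so that $\operatorname{char}F\ne p$. If (2) holds then $F$ is perfect. Moreover, an element fixed by a $p$-Sylow subgroup of $G_F$ has degree prime to $p$ over $F$, and so lies in $F$ by (2). Hence $G_F$ is pro-$p$. Conversely, if $F$ is perfect and $G_F$ is pro-$p$, then every nonlinear irreducible polynomial has degree divisible by $p$, which gives (2).

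Axiom (3) says that the cup product is nondegenerate, and with (1) it provides a nonzero cup product. An algebra $B$ with $B^{\otimes p}$ split is central simple, and the classes of these algebras make up $\Br(F)[p]$. So (4) says that every nonzero cup product generates $H^2(G_F)$.
\end{proof}

\begin{lem}[{cf.\ \cite[Theorem 5]{La}}]\label{sylow}
For each $m\in\{p,p^2,\dots\}$ there is a model $F_m$ of $T$ of characteristic $0$ which has exactly $m$ roots of unity of $p$-power order, and for which $F_m^\times/F_m^{\times p}$ is infinite.
\end{lem}

\begin{proof}
Let $K=\Q_p(\zeta_m)$, where $\zeta_m$ is a primitive $m$-th root of unity, and let $F_m$ be the fixed field of a $p$-Sylow subgroup $P$ of $G_K$. Then $F_m$ is the directed union of its finite subextensions $L/K$, all of degree prime to $p$. Since $[K(\zeta_{pm}):K]=p$, we have $\zeta_{pm}\notin F_m$.

We have $H^i(P)=\varinjlim H^i(G_L)$, and the transition maps are injective because the degrees are prime to $p$. By Fact \ref{local}, $H^2(P)\cong\F_p$ and the cup product on $H^1(P)$ is nondegenerate. The fields $L$ include all unramified extensions of $K$ of degree prime to $p$. Their degrees are therefore unbounded, and $H^1(P)$ is infinite.
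\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
Add constants $c_i$, $i<\mu$, to the language. Let $\Sigma$ consist of $T$, the axioms of characteristic $0$, and sentences saying:
\begin{enumerate}
\item[(a)] for each $n\geq1$, that a primitive $p^n$-th root of unity exists if $p^n\mid q$, and that none exists if $p^n\nmid q$;
\item[(b)] for all $i\ne j$, that $c_ic_j\ne0$ and $c_i/c_j$ is not a $p$-th power.
\end{enumerate}
Every finite subset of $\Sigma$ holds in some $F_m$. Indeed, take $m=q$ if $q\ne0$, and take $m$ large enough if $q=0$. Then give the finitely many $c_i$ that occur values in distinct classes of the infinite group $F_m^\times/F_m^{\times p}$.

By Fact \ref{compact}, $\Sigma$ has a model $F$ with $|F|\leq\mu$. By Lemma \ref{axioms}, $G_F$ is a pro-$p$ Demushkin group. By (b), the $\F_p$-space $F^\times/F^{\times p}$ has exactly $\mu$ elements, so $G_F$ has rank $\mu$. By (a) and Lemma \ref{roots}, $q(G_F)=q$ and $s(G_F)=0$.
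\end{proof}

We close with the finer invariants which matter for $p=2$. These are $\Img(\chi)$ and $t(G)\in\{-1,0,1\}$. About $t(G)$ we only need to know that, for $A=\{u\in H^1(G):u\cup u=0\}$, it is defined by which of the conditions $A=H^1(G)$, $A^\perp=0$ and $A^\perp\subseteq A$ hold.

\begin{cor}\label{transfer}
The set of triples $(\operatorname{char}F,\,t(G_F),\,\Img(\chi))$, where $F$ runs over the fields such that $G_F$ is a pro-$2$ Demushkin group of rank $\mu$, is the same for all infinite cardinals $\mu$.
\end{cor}

\begin{proof}
Suppose that $G_K$ is a pro-$2$ Demushkin group of some infinite rank. It is not free, so $\operatorname{char}K\ne2$ \cite[II.2.2]{Se2}. Passing to the perfect closure, we may assume that $K$ is a model of $T$ with $\rho=-1$. Apply Fact \ref{compact} to (b) together with all sentences true in $K$. As above, we obtain a field $F$, elementarily equivalent to $K$, with $G_F$ Demushkin of rank $\mu$.

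It remains to see that the triple depends only on the first order theory of the field. This is clear for the characteristic. The three conditions defining $t$ are first order statements about the splitting of algebras $(a,b)$. Finally $\chi$ is cyclotomic by Lemma \ref{roots}. So an odd positive integer $k$ lies in $\Img(\chi)$ modulo $2^n$ if and only if every monic divisor $f\in F[X]$ of $X^{2^n}-1$ divides $f(X^k)$, and this too is first order.
\end{proof}

Thus the list of triples found for rank $\aleph_0$ in \cite{MW2} is also the list in every uncountable rank, which is the content of \cite[Theorem 7]{BN}.

\end{document}
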